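\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\up}[1]{{\uparrow_{#1}}}
\newcommand{\dn}[1]{{\downarrow_{#1}}}
\newcommand{\cupp}{\mathrm{cup}}
\newcommand{\capp}{\mathrm{cap}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
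\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Negative amphichiral links and the colored half-HOMFLY-PT polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle and Chen proved that the half-Conway polynomial of a strongly negative amphichiral knot satisfies a skein relation at dichromatic crossing pairs, and asked for an analog of the HOMFLY-PT polynomial. First, we extend the half-Conway polynomial to links and prove the skein relation at every crossing pair. Second, for each self-conjugate partition $\lambda$ we construct an equivariant version of the $\lambda$-colored HOMFLY-PT polynomial at $a=1$, and prove an explicit equivariant skein relation for it. The one-box case is the relation of Boyle and Chen, and the case $\lambda=(2,2)$ is not determined by the half-Conway polynomial. These results come from a state model, with which we compute the equivariant Conway skein module for any number of strands through the fixed points. Exactly the self-conjugate colors survive.
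\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\rho$ be the point reflection of $S^3=\mathbb{R}^3\cup\{\infty\}$, with fixed points $x_0$ and $x_\infty$. A \emph{strongly negative amphichiral link} is an oriented link $L$ which contains both fixed points and satisfies $\rho(L)=-L$. We consider these links up to equivariant isotopy. Exactly one component is invariant. It consists of a red arc $a_r$ from $x_\infty$ to $x_0$ and a blue arc $a_b$. The crossings of a symmetric diagram come in pairs $(c,\rho(c))$ with opposite signs. For a knot, a pair is \emph{dichromatic} if $c$ involves both arcs, and the sign of a pair is the sign of the crossing met second when starting from $x_\infty$.

The \emph{half-Conway polynomial} $\nabla_{(K,\rho)}(z)$ of Boyle and Chen is a normalization of the Hartley--Kawauchi factor \cite{HK} of the Conway polynomial of such a knot. Their main theorem \cite[Theorem 1.1]{BC} states that
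\begin{equation}\label{eq:BC}
\nabla_{(K_+,\rho)}(z)-\nabla_{(K_-,\rho)}(z)=z\,\nabla_{(K_0,\rho)}(z)
\end{equation}
at a dichromatic pair. Resolving any other pair produces a link, and they note that they have no sign convention for links \cite[Remark 4.7]{BC}. They also ask for an equivariant Jones or HOMFLY-PT polynomial, which they expect to have a more complicated skein relation \cite[Question 1.10]{BC}. In this paper we remove the hypothesis on the crossing pair, and we show that \eqref{eq:BC} is the first in an infinite family of skein relations for quantum invariants of the symmetry.

\subsection{The skein relation at every crossing pair}

A \emph{marking} of $L$ paints one component of each exchanged pair red and the other blue. In the following definition, a \emph{piece} of $L$ is $a_r$, $a_b$, or a non-invariant component.

\begin{definition}\label{def:triple}
Given a crossing pair of a marked link, choose a starting point $p$ on a red piece through the pair, with $p=x_\infty$ if $a_r$ is such a piece. Let $c$ be the crossing of the pair met first from $p$. If the two pieces at $c$ have different colors and are not exchanged by $\rho$, the \emph{sign} of the pair is $\sign(c)$. Otherwise it is $\sign(\rho(c))$.

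Let $L_\pm$ be the link in which the pair has sign $\pm$, and let $L_0$ be the oriented resolution. We mark $L_0$ so that the piece leaving $p$ is red. If $c$ is a self-crossing of a red piece, both resulting pieces are red. Pieces not meeting the pair keep their colors.
\end{definition}

For knots this is the sign convention above.

\begin{theorem}\label{thm:links}
There is a unique invariant $\nabla_{(L,\rho)}(z)\in\Z[z]$ of marked strongly negative amphichiral links which is $1$ on the unknot, changes sign when the colors of an exchanged pair of components are swapped, and satisfies
\[
\nabla_{(L_+,\rho)}(z)-\nabla_{(L_-,\rho)}(z)=z\,\nabla_{(L_0,\rho)}(z)
\]
at every crossing pair. On knots it is the half-Conway polynomial.
\end{theorem}

We use \eqref{eq:BC} only for the last sentence. In particular we get a diagrammatic proof that the skein rules define an invariant, as requested in \cite[Question 1.9]{BC}, although with a different set of moves.

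\subsection{The colored half-HOMFLY-PT polynomials}

Throughout, $z=q-q^{-1}$. The \emph{content} of the box $(i,j)$ of a partition $\nu$ is $j-i$, and $\kappa(\nu)$ is the sum of the contents. The \emph{rank} of $\nu$ is its number of diagonal boxes. We write $\mathbb{S}_\nu$ for the Schur functor, and $H^\nu_J(a,q)$ for the $\nu$-colored HOMFLY-PT polynomial of a knot $J$, normalized to be $1$ on the unknot.

Let $\lambda$ be a self-conjugate partition of $n\geq1$ with rank $r$, and put $\eta=(-1)^{(n-r)/2}$. Let $m_\lambda(y)=\sum_k m_ky^k$ be the monic polynomial whose roots are simple and form the set
\[
\{\eta q^{\kappa(\nu)}:\mathbb{S}_\nu\subset \mathrm{Sym}^2\mathbb{S}_\lambda\}\cup\{-\eta q^{\kappa(\nu)}:\mathbb{S}_\nu\subset\Lambda^2\mathbb{S}_\lambda\}.
\]
Given a dichromatic pair of a knot $K$ and $k\in\Z$, let $K_k$ be the knot obtained by replacing the second crossing by $k$ positive half twists of parallel strands, and the first crossing by their image. Thus $K_{\pm1}=K_\pm$. We write $J\#\overline J$ for the symmetric knot with $J$ tied in $a_r$ and its reverse mirror tied in $a_b$. The half-linking number $h(K)$ of \cite{BC} vanishes on the unknot and satisfies $h(K_+)-h(K_-)=1$ at dichromatic pairs.

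\begin{theorem}\label{thm:colored}
For each self-conjugate partition $\lambda$ of $n\geq 1$ there is an invariant $P^\lambda_{(K,\rho)}(z)\in\Z[z]$ of strongly negative amphichiral knots with the following properties.
\begin{enumerate}
\item $P^{(1)}_{(K,\rho)}$ is the half-Conway polynomial.
\item $P^\lambda_{(J\#\overline J,\rho)}=H^\lambda_J(1,q)$ for every knot $J$.
\item $P^\lambda$ is multiplicative under equivariant connected sum.
\item $P^\lambda_{(K,\rho)}\equiv 1+n\,h(K)\,z \pmod{z^2}$.
\item At every dichromatic pair, $\sum_k m_kP^\lambda_{(K_{j+k},\rho)}=0$ for all $j\in\Z$.
\end{enumerate}
\end{theorem}

Since $m_{(1)}(y)=y^2-zy-1$, the first case of (5) is \eqref{eq:BC}. The first color which is not a hook gives a seven-term relation, with
\[
m_{(2,2)}(y)=(y+q^8)(y-q^4)(y+q^2)(y+q^{-2})(y-q^{-4})(y+q^{-8}).
\]
By (4), each $P^\lambda$ depends on the symmetry and not only on the knot. For example, it distinguishes the symmetries of $4_1\#4_1$ with $h=0$ and $h=2$. The family also contains new information.

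\begin{proposition}\label{prop:new}
The invariant $P^{(2,2)}$ is not determined by the half-Conway polynomial.
\end{proposition}

\subsection{The equivariant skein module}

Theorem \ref{thm:colored} is proved by cabling, so we allow $m$ strands through $x_\infty$ and $n$ strands through $x_0$. Symmetric tangles of this kind, modulo the skein relation at all crossing pairs, span a $\Q(q)$-vector space $\Sk(m,n)$; see Definition \ref{def:skein}. Let $S^\lambda$ be the irreducible module of the Hecke algebra $\mathcal H_n$ indexed by $\lambda$, and let $M_r(n)=\bigoplus S^\lambda$, summed over the self-conjugate partitions of $n$ with rank $r$.

\begin{theorem}\label{thm:module}
For all $m,n\geq0$ there are isomorphisms
\[
\Sk(m,n)\cong\bigoplus_{r\geq0}\Hom_{\Q(q)}\bigl(M_r(m),M_r(n)\bigr),
\]
compatible with composition and with the Hecke algebra actions.
\end{theorem}

For $n=1,\dots,6$ the dimension of $\Sk(n,n)$ is thus $1,0,4,4,36,256$. Every color which is not self-conjugate vanishes, so Theorem \ref{thm:colored} covers all partitions allowed by the Conway relation. It does not give a two-variable polynomial, and the following observation shows that no invariant of the expected kind can.

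\begin{proposition}\label{prop:nogo}
Let $F$ be an invariant of strongly negative amphichiral knots with values in a field, which is multiplicative under equivariant connected sum. Suppose that $F(J\#\overline J)$ is the Jones or HOMFLY-PT polynomial of $J$. If a relation $\sum_kb_kF(K_k)=0$ holds at every dichromatic pair, then its even and odd parts vanish separately. In particular, $F$ satisfies no relation $bF(K_+)+b'F(K_-)=F(K_0)$.
\end{proposition}

\begin{remark}
The closest earlier work besides \cite{BC} is that of Lieberum \cite{Lie}. He defined a Conway skein module of closed oriented links in a non-orientable $3$-manifold, computed it modulo torsion for $\RP^2\times I$, and applied it to strongly \emph{positive} amphichiral knots. The idea of fixing signs by orders and base points is his. In our setting $\rho$ reverses the orientation of the link and strands run into the fixed points, so the skein relations are different. Recently Costa and Quach-Hongler \cite{CQ} used \eqref{eq:BC} to compute the half-Conway polynomial from an invariant Conway circle, and Collari and Lisca \cite{CL} constructed a skein polynomial for strongly involutive links, where the involution preserves the orientation of $S^3$.
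\end{remark}

\subsection{Open questions}
The two propositions leave the following open.

\begin{question}
Does some $P^\lambda$ distinguish two symmetries of one knot which have the same half-Conway polynomial?
\end{question}

\begin{question}
Is there an equivariant Jones polynomial which is not multiplicative, or whose skein relation involves only full twists?
\end{question}

\subsection*{Organization}
Section \ref{sec:wall} introduces diagrams for symmetric tangles and defines $\Sk$. Section \ref{sec:state} constructs a state model depending on an auxiliary parameter, and Section \ref{sec:special} removes the parameter. Theorems \ref{thm:links} and \ref{thm:module} are proved in Sections \ref{sec:links} and \ref{sec:module}. Section \ref{sec:colored} contains the proofs of Theorem \ref{thm:colored} and of the two propositions.

\section{Wall diagrams for symmetric tangles}\label{sec:wall}

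Removing small balls around the fixed points leaves $S^2\times I$, with $x_\infty$ at the bottom, on which $\rho$ acts by the antipodal map of $S^2$. Let $\varphi$ be the longitude on $S^2$. A \emph{symmetric tangle} from $m$ to $n$ is an oriented tangle $T\subset S^2\times I$ with $\rho(T)=-T$, whose upward endpoints are $m$ standard points at the bottom and $n$ at the top. The standard points lie on the northern half $N$ of the meridian $\varphi=0$. Isotopies are equivariant and fix the boundary. The components of $T$ are exchanged in pairs, since $\rho$ acts freely. A strongly negative amphichiral link gives a tangle from $1$ to $1$ by dragging the ends of $a_r$ to the standard point. This is well defined because $S^2$ is simply connected.

\subsection{Diagrams and moves}
Draw $N\times I$ with the pole on the left, and call its right edge the \emph{wall}. A \emph{wall diagram} $D$ is an oriented tangle diagram in $N\times I$ which may touch the wall at finitely many \emph{bounces}. At a bounce the orientation reverses, so each bounce is a sink or a source. To obtain a symmetric tangle, take $D\cup-\rho(D)$ and cut it at the bounces. Then join each lower end to the antipodal upper end by a slowly rising arc along the equator, on which $\varphi$ increases by $\pi$.

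Wall diagrams are morphisms between sequences of signs, with $+$ for an upward strand. We read them from bottom to top and compose from right to left. They are generated by the following diagrams.
\begin{itemize}
\item The cups and caps $\cupp_e$ and $\capp_e$, with legs $(e,-e)$ for $e=\pm$.
\item The half twist $\sigma_i^{\pm1}$ of strands $i$ and $i+1$, where $\sigma_i$ turns in the sense of increasing $\varphi$ about the north pole. We choose this sense so that $\sigma_i$ is a positive crossing for parallel strands. It is then negative for antiparallel strands.
\item The bounce $x$ of the last strand, which changes the last sign.
\end{itemize}
Symbols without a position act on the last strands. In $\RP^2$, the move $x$ carries the last point once around a M\"obius band. When the last two points travel around this band side by side, the second to leave passes on the side of larger $\varphi$ of the first to return. Hence the $2$-cable of $x$ is $B=x\sigma^{-1}x$.

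\begin{lemma}\label{lem:moves}
Every symmetric tangle has a wall diagram. Two wall diagrams give isotopic tangles if and only if they are related by planar isotopy, Reidemeister moves, and the moves
\begin{enumerate}
\item[(W1)] $\sigma B\sigma\leftrightarrow B$, with any orientations;
\item[(W2)] $B\,\cupp_e\leftrightarrow\cupp_e$ and $\capp_eB\leftrightarrow\capp_e$;
\item[(W3)] $x^2\leftrightarrow\sigma_{n-1}\cdots\sigma_1^2\cdots\sigma_{n-1}$, on the sequence $+^n$.
\end{enumerate}
Isotopies which avoid the poles do not require (W3).
\end{lemma}

\begin{proof}
Work in the quotient $\RP^2\times I$. Let $\ell$ be the image of $\{\text{poles}\}\times I$ and let $\Sigma\supset\ell$ be the image of $\{\varphi=\pi/2\}\times I$. Cutting along $\Sigma$ gives a ball. A tangle in general position misses $\ell$ and crosses $\Sigma$ transversely at distinct heights. Slide each intersection point horizontally to the equator and draw the tangle in the ball. This gives a wall diagram with one bounce for each intersection point, unique up to planar isotopy and Reidemeister moves.

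In a generic isotopy three further events occur: two intersection points exchange heights, two are created or cancelled at a tangency, or a strand crosses $\ell$. In the first two cases, an isotopy in the ball makes the two strands run side by side around the band, so that they form $B$. Exchanging their heights gives the pair a half turn near $\Sigma$, which inserts opposite half twists before and after $\Sigma$. The band reverses orientation, so these are drawn as equal crossings. This is (W1). A tangency pushes a cup or cap around the band, which is (W2).

In the third case, tilt the strand near $\ell$ so that it runs upward near the north pole. Insert a braid and its inverse which bring all other strands at that height to standard upward position. The two tangles then differ by a loop of the first strand around the pole. This loop is $\sigma_1^{-1}\cdots\sigma_{n-1}^{-1}x^2\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}$, so we get (W3). These descriptions also show that each move is an isotopy.
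\end{proof}

The moves (W1) and (W3) are the familiar relations in the braid group of $\RP^2$; see \cite{Bel}.

\subsection{Signs and the skein module}

\begin{definition}\label{def:skein}
The category $\Sk$ has sign sequences as objects. Its morphisms are $\Q(q)$-linear combinations of wall diagrams, modulo planar isotopy, Reidemeister moves, the relation $D_+-D_-=zD_0$ at every crossing, and the signed moves
\begin{gather}
\sigma B\sigma=-B,\qquad B\,\cupp_e=e\,\cupp_e,\qquad \capp_eB=-e\,\capp_e,\label{eq:W12}\\
x^2=\sigma_{n-1}\cdots\sigma_1^2\cdots\sigma_{n-1}\quad\text{on }+^n.\label{eq:W3}
\end{gather}
We put $\Sk(m,n)=\Hom_\Sk(+^m,+^n)$. The category $\Sk^\circ$ is defined in the same way without \eqref{eq:W3}.
\end{definition}

The morphism $x$ is invertible in $\Sk^\circ$, since it is a braid in the M\"obius band. Computing $\capp_eB\,\cupp_e$ in two ways shows that a split unknot is zero.

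We now remove the signs. A \emph{marking} of a symmetric tangle is a choice of red component in each pair, together with an order on the red arcs. The red lift gives each component of a wall diagram $D$ a direction of travel. This agrees with the orientation exactly where $D$ is red. Choose a base point on each closed component. List the bounces as they are met when we travel first along the arcs, in order, and then along the closed components from their base points. Let $\pi$ be the permutation which sorts this list by increasing height, and put
\[
\varepsilon(D)=\sign(\pi)\,(-1)^{\#\{\text{sinks traversed downward}\}+\#\{\text{red base points}\}}.
\]
A closed component has an even number of bounces, so the order of the closed components does not matter. Moving a base point past a bounce changes both its color and $\sign(\pi)$, so the base points do not matter either. Reversing the travel through a block of $k$ consecutive bounces, $j$ of which are sinks, contributes the factor
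\begin{equation}\label{eq:reverse}
(-1)^{k(k-1)/2+j}.
\end{equation}
Sinks and sources alternate. Hence this factor is $-1$ if $k$ is odd and the block begins with a sink, and is $1$ otherwise.

\begin{lemma}\label{lem:sign}
The class $[T]=\varepsilon(D)D\in\Sk$ is an isotopy invariant of the marked tangle $T$. It changes sign when the colors of a closed pair are swapped.
\end{lemma}

\begin{proof}
The move (W1) exchanges the heights of two bounces, so it changes $\varepsilon$ by $-1$. The moves (W2) and (W3) remove a source and a sink which are adjacent in both orders. By \eqref{eq:reverse}, their contribution does not depend on the direction of travel. In (W3), traveling upward shows that it is $1$. In (W2), travel along the orientation of the cup or cap. The sink is then met second, and it is the higher bounce exactly when $e=+$. It is traversed upward for a cup and downward for a cap. So the contributions are $e$ and $-e$, as in \eqref{eq:W12}. Finally, swapping the colors of a closed pair reverses an even block and changes the color of a base point.
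\end{proof}

Both lemmas hold with arbitrary signs at the boundary, by the same proofs. In particular \eqref{eq:W3} holds in $\Sk$ on every sign sequence.

\subsection{Generators}
Let $X_n=x^2$ on $+^n$, and let
\[
U=x\,\cupp_+\colon +^n\to+^{n+2},\qquad A=\capp_+\,x\colon +^{n+2}\to+^n.
\]

\begin{lemma}\label{lem:generators}
In $\Sk^\circ$, every morphism $+^m\to+^n$ is a linear combination of words in $\sigma_i^{\pm1}$, $X_k^{\pm1}$, $U$ and $A$, each acting on a sequence of $+$ signs. If a tangle $+^n\to+^n$ has no maxima or minima, then up to sign it is a word in $\sigma_i^{\pm1}$, $X_n^{\pm1}$ and $1\pm zX_n^{-1}UA$.
\end{lemma}

\begin{proof}
Any tangle is a composite of braids in the M\"obius band and single cups and caps. By inserting braids and their inverses, we may assume that each cup is $U$ and each cap is $A$. So it is enough to prove the second statement.

Following the upward points, a braid $+^n\to+^n$ is a loop of $n$-point subsets of $S^2\setminus\{\text{poles}\}$ containing no antipodal pair. The $\sigma_i$ realize all permutations. For ordered configurations, forgetting a point is a fibration with connected fiber, so pure braids are products of loops which move a single point. After conjugating by the $\sigma_i$, this is the last point. Its loops are generated by the equator $X_n$, by loops around the other northern points, and by loops around their antipodes. The second kind are words in the $\sigma_i$. The third kind are conjugates of $x^{-1}\sigma^2x$ by braids on the first $n-1$ strands. On $(+,-)$ the skein relation gives $\sigma^{\pm2}=1\mp z\,\cupp_+\capp_+$, so $x^{-1}\sigma^{\pm2}x=1\mp zX_n^{-1}UA$.
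\end{proof}

\section{A state model}\label{sec:state}

Fix $r\geq0$. We construct a representation $Z$ of $\Sk^\circ$ over $\Q(q,t)$, writing $t=q^s$ and $[y]=(q^y-q^{-y})/z$. Away from the wall it is a face model of the usual kind \cite{JMO}, for generic weights of $\mathfrak{gl}(r|r)$. The new ingredient is the operator for a bounce.

\subsection{Labels and states}
A \emph{label} is a pair $u=(\alpha|\beta)$ of strictly decreasing sequences in $\Z^r$. It is \emph{symmetric} if $\alpha=\beta$. An \emph{up step} between labels increases one entry by $1$. Its \emph{content} is $\alpha_i+1+s$ if it increases $\alpha_i$, and $-\beta_i-1-s$ if it increases $\beta_i$. We write $\up c$ for an up step of content $c$ and $\dn c$ for its reverse. The contents of the up steps and down steps leaving $u$ are called \emph{addable} and \emph{removable}. They are pairwise distinct. If $c$ is addable, $u+c$ denotes the resulting label.

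A \emph{state} of a sign sequence is a path which starts at
\[
\omega=(-1,\dots,-r\,|\,r-1,\dots,0),
\]
takes an up step for each $+$ and a down step for each $-$, and ends at a symmetric label. The functor $Z$ sends a sign sequence to the vector space with basis its states.

Define a rational function of $q^{2y}$ by
\[
G_u(y)=\prod_{i=1}^r\frac{[y-\alpha_i-s]\,[y+\beta_i+s]}{[y-\alpha_i-1-s]\,[y+\beta_i+1+s]}.
\]
After cancellation, it has simple poles at the addable contents and simple zeros at the removable contents. It equals $1$ at $q^{2y}=0$ and $q^{2y}=\infty$. Write $\Res_cf=([y-c]f(y))|_{y=c}$. If a rational function $f$ of $q^{2y}$ has simple poles and is finite at $0$ and $\infty$, partial fractions give
\begin{equation}\label{eq:res}
z\sum_c\Res_cf=f|_{q^{2y}=\infty}-f|_{q^{2y}=0}.
\end{equation}
For addable $c$ and removable $b$ put $p_c(u)=\Res_cG_u$ and $\bar p_b(u)=-\Res_bG_u^{-1}$. From
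\[
G_{u+c}(y)=G_u(y)\frac{[y-c]^2}{[y-c-1][y-c+1]}
\]
we get, for distinct addable contents $b$ and $c$,
\begin{equation}\label{eq:p}
\bar p_c(u+c)=p_c(u)^{-1},\qquad p_b(u+c)=p_b(u)\frac{[c-b]^2}{[c-b-1][c-b+1]}.
\end{equation}
If $u$ is symmetric then $G_u$ is even, so $p_{-c}=-p_c$ and $\bar p_{-b}=-\bar p_b$.

\subsection{Crossings, cups and caps}
In the following formulas we show only the steps which change. The weights $p$ and $\bar p$ are taken at the label to the left of these steps, $d=c-b$, and a path which does not exist is zero. Define
\begin{gather*}
\cupp_+=\sum_c\up c\dn c,\qquad \capp_+(\up c\dn b)=\delta_{bc}\,p_c,\\
\cupp_-=\sum_b\bar p_b\,\dn b\up b,\qquad \capp_-(\dn b\up c)=\delta_{bc},
\end{gather*}
and
\begin{equation}\label{eq:young}
\sigma^{\pm1}(\up b\up c)=\frac{q^{\pm d}}{[d]}\,\up b\up c+\frac{[d+1]}{[d]}\,\up c\up b.
\end{equation}
Let $X_j$ multiply a state by $q^{2c}$ if its $j$th step is $\up c$, and by $q^{-2c}$ if it is $\dn c$.

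Paths of up steps between two given labels are the standard tableaux of a pair of skew shapes, and \eqref{eq:young} is Young's seminormal form. By \cite[Theorem 4.1]{Ram}, the $\sigma_i$ and $X_j$ make the span of these paths an irreducible module over the affine Hecke algebra. In particular the $\sigma_i$ satisfy the braid relations and $\sigma_i-\sigma_i^{-1}=z$. The same theorem applies to the standard tableaux of an ordinary partition $\lambda$, with integer contents, and gives $S^\lambda$.

Rotating \eqref{eq:young} with the cups and caps, and using \eqref{eq:p}, gives the other crossings:
\begin{equation}\label{eq:other}
\begin{gathered}
\sigma^{\pm1}(\dn c\dn b)=\frac{q^{\pm d}}{[d]}\,\dn c\dn b+\frac{[d-1]}{[d]}\,\dn b\dn c,\\
\sigma^{\pm1}(\up c\dn b)=\frac{[d]}{[d-1]}\,\dn b\up c,\qquad
\sigma^{\pm1}(\dn b\up c)=\frac{[d-1]}{[d]}\,\up c\dn b\qquad(b\neq c),\\
\sigma^{\pm1}(\up c\dn c)=\sum_bp_c\bar p_b\frac{q^{\mp d}}{[d]}\,\dn b\up b,\qquad
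\sigma^{\pm1}(\dn b\up b)=\sum_c\frac{q^{\mp d}}{[d]}\,\up c\dn c.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:local}
These maps respect planar isotopy, the Reidemeister moves and the skein relation.
\end{lemma}

\begin{proof}
By Turaev's presentation of oriented tangles \cite{Tur} (see \cite[Theorem XII.2.2]{Kas}), we need the braid relations for upward strands, the zigzag relations, the equality of the two $180^\circ$ rotations of an upward crossing, the first Reidemeister move with a loop on the right, and the antiparallel second move. The braid relations and the skein relation were noted above. The zigzag relations follow from the first identity in \eqref{eq:p}. The two rotations agree because, by the second identity, $p_c(u)p_b(u+c)$ is symmetric in $b$ and $c$.

The first move says that $\sum_cp_c\,q^{\pm(c-b)}/[c-b]=1$ for removable $b$. This is \eqref{eq:res} for $G_u(y)q^{\pm(y-b)}/[y-b]$. The antiparallel second move is clear on the second line of \eqref{eq:other}. On the third line it says that
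\[
\sum_c\frac{p_c}{[c-b][c-b']}=\frac{\delta_{bb'}}{\bar p_b},\qquad
\sum_b\frac{\bar p_b}{[b-c][b-c']}=\frac{\delta_{cc'}}{p_c}.
\]
These are \eqref{eq:res} for $G_u(y)/([y-b][y-b'])$ and for $G_u(y)^{-1}/([y-c][y-c'])$.
\end{proof}

\subsection{The bounce}
Let $\lambda=(\alpha|\alpha)$ be symmetric and let $c=\pm(\alpha_i+1+s)$ be addable. The label $\lambda+c$ is adjacent to exactly two symmetric labels. The step $\dn c$ leads to $\lambda$, and the step $\up{-c}$ leads to a label which we call $\lambda^c$. The last step of any state is of one of these two forms. Put
\[
\xi_c=q^c+q^{1-c},\qquad \xi(\lambda,c)=(-1)^{\alpha_1+\dots+\alpha_{i-1}}\xi_c,
\]
and define
\begin{equation}\label{eq:x}
x(\up{-c})=q^{-c}\xi(\lambda,c)\,\dn c,\qquad x(\dn c)=q^{-c}\xi(\lambda,c)^{-1}\,\up{-c}.
\end{equation}
This operator commutes with all operators on earlier strands, and $x^2=X_n$ on $n$ strands. Expanding both sides verifies that
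\begin{equation}\label{eq:xi}
[2c+1]\,\xi_c=([2c]+1)\,\xi_{-c},\qquad [2c-1]\,\xi_{-c}=([2c]-1)\,\xi_c.
\end{equation}

\begin{proposition}\label{prop:state}
The relations \eqref{eq:W12} hold, so $Z$ is a representation of $\Sk^\circ$.
\end{proposition}

\begin{proof}
\emph{Cups and caps.} We must show that $\sigma^{-1}x\,\cupp_e=e\,x^{-1}\cupp_e$ and $\capp_e\,x\sigma^{-1}=-e\,\capp_e\,x^{-1}$. Only states whose last two steps start at a symmetric label are involved. These steps are $\up c\up{-c}$ for $e=+$ and $\dn b\dn{-b}$ for $e=-$. Compare coefficients of these states for the cups, and values on them for the caps. Using $p_{-c}=-p_c$ and $\bar p_{-b}=-\bar p_b$ and cancelling common factors, we obtain
\begin{align*}
\cupp_+\colon&\ -\xi_c^{-1}+[2c+1]\xi_{-c}^{-1}=[2c]\xi_c^{-1},&
\capp_+\colon&\ -\xi_c-[2c-1]\xi_{-c}=-[2c]\xi_c,\\
\cupp_-\colon&\ \xi_{-b}-[2b+1]\xi_b=-[2b]\xi_{-b},&
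\capp_-\colon&\ \xi_{-b}^{-1}+[2b-1]\xi_b^{-1}=[2b]\xi_{-b}^{-1}.
\end{align*}
All four follow from \eqref{eq:xi}.

\emph{Reduction to upward strands.} Comparing matrix entries in \eqref{eq:young} and \eqref{eq:other} shows that $\sigma X_{n-1}=X_n\sigma^{-1}$ for all orientations. Hence $X_{n-1}X_n$ commutes with $\sigma$ and $x$, and $B^2=xX_{n-1}x=X_{n-1}X_n$. The relation $\sigma B\sigma=-B$ is therefore equivalent to $(\sigma^{-1}x)^4=-X_{n-1}X_n$. The map $\sigma^{-1}x$ permutes the four orientations of the last two strands cyclically. So it suffices to prove that $B\sigma=-\sigma^{-1}B$ on two upward strands. Let $u$ be the label to their left.

\emph{Suppose that $u$ is not symmetric.} Write the last two steps as $\up{-c}\up{-c'}$. Then $c+c'\neq0$, and
\[
B(\up{-c}\up{-c'})=q^{-c-c'}\frac{[c+c']}{[c+c'+1]}\,\xi(\lambda,c)\,\xi(\lambda^c,c')\;\dn{c'}\dn c,
\]
where $\lambda$ is the end of the path on the right. If the steps can also be taken in the other order, they have different indices $i$, and the signs in $\xi$ make this coefficient antisymmetric in $c$ and $c'$. Put $d=c-c'$. The map $\sigma$ acts on $\up{-c}\up{-c'}$ with diagonal coefficient $q^d/[d]$, and $\sigma^{-1}$ acts on $\dn{c'}\dn c$ with diagonal coefficient $-q^d/[d]$. Both off-diagonal coefficients are $[d+1]/[d]$, and both are present exactly when $d\neq\pm1$. The relation follows.

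\emph{Suppose that $u$ is symmetric.} By \eqref{eq:other} and \eqref{eq:x}, the entry of $B$ from $\up c\up{-c}$ to $\dn b\dn{-b}$ is $\Gamma/[c-b]$, where $\Gamma=\pm\xi_c\xi_{-b}p_c\bar p_b$. The sign $\pm$ is unchanged if $b$ or $c$ is negated. By \eqref{eq:xi}, the corresponding entries of $B\sigma$ and $\sigma^{-1}B$ are
\[
\frac{\Gamma}{[2c]}\left(-\frac{q^{-2c}}{[c-b]}+\frac{[2c]-1}{[c+b]}\right)
\quad\text{and}\quad
\frac{\Gamma}{[2b]}\left(\frac{q^{-2b}}{[c-b]}-\frac{[2b]+1}{[c+b]}\right).
\]
Their sum is zero, because
\[
q^{-2c}[c+b]+[c-b]=q^{-b-c}[2c],\qquad q^{-2b}[c+b]-[c-b]=q^{-b-c}[2b].\qedhere
\]
\end{proof}

\section{Specializing the state model}\label{sec:special}

The relation \eqref{eq:W3} says that $X_1=1$, which fails in $Z$. We would like to set $s=0$, but the weights have poles there. We avoid them by using only the generators of Lemma \ref{lem:generators}.

Starting from $\omega$, regard an increase of $\alpha_i$ as adding a box to row $i$, and an increase of $\beta_j$ as adding a box to column $j$ below row $r$. At $s=0$ the content of the step is the content of the box. A partition $\nu$ of rank $r$ corresponds to the label given by its Frobenius coordinates. Let $V_\nu$ be the span of the paths of up steps from $\omega$ to $\nu$. These are the fillings of $\nu$ which are standard on the first $r$ rows and on the remaining rows separately. They include the standard tableaux of $\nu$. A symmetric label reached by up steps has $\alpha_r=\beta_r\geq0$, so
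\[
Z(+^n)=\bigoplus_\lambda V_\lambda,
\]
summed over the self-conjugate partitions of $n$ with rank $r$. If a path $v$ ends at such a $\lambda$, then
\begin{equation}\label{eq:UA}
Uv=\sum_cq^{-c}\xi(\lambda,c)^{-1}\,v\,\up c\up{-c},\qquad
A(v\,\up c\up{-c})=q^{-c}\xi(\lambda,c)\,p_c(\lambda)\,v,
\end{equation}
and $A$ kills all states not of the displayed form.

Let $\cO$ be the localization of $\Q(q)[t]$ at $t=1$. For a partition of rank $r$, the addable contents of its label remain distinct at $s=0$, and so do the removable contents. Thus the coefficients in \eqref{eq:UA} lie in $\cO$. We let $U$ and $A$ act on the spaces $M_r(n)$ by \eqref{eq:UA} at $s=0$, applied to standard tableaux. The $\sigma_i$ and $X_j$ act on each $S^\lambda$ in seminormal form.

\begin{proposition}\label{prop:M}
These operators define maps $M_r\colon\Sk(m,n)\to\Hom(M_r(m),M_r(n))$ which respect composition.
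\end{proposition}

We need the following lemma. Let $\widehat{\mathcal H}_k$ be the affine Hecke algebra on $k$ strands over $\cO$. It acts on $S^\Theta$, for $\Theta$ a partition of $k$, by setting $s=0$.

\begin{lemma}\label{lem:ann}
Let $\Theta$ be a partition of $k$ with rank $r$. An element of $\widehat{\mathcal H}_k$ which annihilates $V_\Theta$ also annihilates $S^\Theta$.
\end{lemma}

\begin{proof}
Let $l$ be the number of boxes in the first $r$ rows, and let $Y$ be the $\cO$-span of the paths which fill these rows first. It is a module over $\widehat{\mathcal H}_l\otimes\widehat{\mathcal H}_{k-l}$, since only integers $d$ occur in \eqref{eq:young}. The induced $\widehat{\mathcal H}_k$-module $W$ is free over $\cO$ of rank $\binom kl\operatorname{rank}Y=\dim V_\Theta$. The natural map $W\otimes\Q(q,t)\to V_\Theta$ is onto by irreducibility, so it is an isomorphism. Our element therefore annihilates $W$. The paths spanning $Y$ are standard tableaux, so setting $s=0$ gives a non-zero module map $Y\to S^\Theta$. The induced map $W\to S^\Theta$ is onto, again by irreducibility.
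\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:M}]
We show that a $\Q(q)$-linear combination $w$ of words in the generators which acts as zero in $Z$ also acts as zero on $M_r$. By Lemma \ref{lem:generators} and Proposition \ref{prop:state}, the maps are then defined on $\Sk^\circ$. They descend to $\Sk$ because $X_1=1$ on standard tableaux.

Choose a partition $\Theta$ of rank $r$, with $k$ boxes, containing every shape that occurs in evaluating $w$. For a path $\gamma$ of up steps from such a shape $\lambda$ to $\Theta$, let $j_\gamma\colon V_\lambda\to V_\Theta$ append $\gamma$. Let $j_\gamma^*$ delete a final segment $\gamma$ and kill all other paths. These paths $\gamma$ are exactly the standard tableaux of $\Theta/\lambda$, so the same definitions give maps between $S^\lambda$ and $S^\Theta$. Call an operator, given in both settings, \emph{regular} if a single element of $\widehat{\mathcal H}_k$ induces it on both $V_\Theta$ and $S^\Theta$.

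The projection $j_\gamma j_\gamma^*$ is regular. It is induced by
\[
\prod_{i}\prod_{b\neq c_i}\frac{X_i-q^{2b}}{q^{2c_i}-q^{2b}},
\]
where $i$ runs over the positions of the steps of $\gamma$, $c_i$ is the content of that step, and $b$ runs over the removable contents of the label where it ends. The denominators are units of $\cO$.

Next, $j_{\gamma'}j_\gamma^*$ is regular for any two paths from $\lambda$ to $\Theta$. Any two are connected by exchanges of consecutive steps, so it suffices to treat one exchange, in positions $i$ and $i+1$. The difference $d$ of the two contents satisfies $|d|\geq2$ at $s=0$, since both skew tableaux are standard. Now
\[
j_{\gamma'}j_\gamma^*=\frac{[d]\sigma_i-q^d}{[d+1]}\,j_\gamma j_\gamma^*.
\]

Fix one path from each $\lambda$ to $\Theta$, and write $j_\lambda$ for the corresponding map. For each generator $g$ the operator $j_\mu\,g\,j_\lambda^*$ is regular. For $\sigma_i^{\pm1}$ and $X_i^{\pm1}$ this is clear. For $U$ and $A$ it follows from \eqref{eq:UA}, which writes it as an $\cO$-combination of operators $j_{\gamma'}j_\gamma^*$. Since $j_\lambda^*j_\lambda=1$, summing over intermediate shapes shows that $j_\mu\,w\,j_\lambda^*$ is regular. It vanishes on $V_\Theta$, so it vanishes on $S^\Theta$ by Lemma \ref{lem:ann}.
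\end{proof}

\begin{example}
Let $r=1$ and $\lambda=(1)$. At $s=0$ we have $G_\lambda=[y]^2/([y-1][y+1])$ and $p_{\pm1}=\pm1/[2]$. So $AU$ acts on $M_1(1)$ by $(q^{-2}-q^2)/[2]=-z$. By (W3), $AU$ is a strand with a negatively oriented meridian, and $-z$ is the Conway polynomial of the negative Hopf link.
\end{example}

\section{Proof of Theorem \ref{thm:links}}\label{sec:links}

The space $M_1(1)$ is one-dimensional, and we define $\nabla_{(L,\rho)}=M_1([L])\in\Q(q)$. By Lemma \ref{lem:sign} this is an invariant which changes sign under a swap of colors. It is $1$ on the unknot.

For the skein relation, take $p$ and $c$ as in Definition \ref{def:triple}. Choose a wall diagram $D$ in which $c$ is visible, using the image of $p$ as a base point if its piece is closed. Let $D_0$ be the resolution. We claim that $\varepsilon(D_0)=-\varepsilon(D)$ in each of the following cases.
\begin{enumerate}
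\item \emph{The crossing $c$ is a self-crossing of a red piece.} Resolving splits off a closed component, which we base at $c$. An even block of bounces moves to the end of the list, and there is one new red base point.
\item \emph{Two different red pieces meet at $c$.} The one not containing $p$ is closed, and we base it at $c$. This is the reverse of case (1).
\item \emph{A red piece meets its image at $c$.} Then $c$ is a self-crossing of $D$ whose first passage is red and whose second is blue. The loop between them has an odd number of bounces and begins with a sink. Resolving reverses the travel along this loop, and \eqref{eq:reverse} gives $-1$.
\end{enumerate}
In these cases the sign of the pair is $-\sign(c)$, so the skein relation of $\Sk$ gives the stated relation. In the remaining case the blue piece at $c$ is closed. Swapping the colors of its pair negates the invariants of $L_\pm$ and leads to case (2). This accounts for the other sign in Definition \ref{def:triple}.

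Now let $F$ be any invariant with the three properties. By induction on the number of crossings in a symmetric planar diagram, $F(L)$ is a $\Z[z]$-combination of values on diagrams in which red always passes over blue. Such a link is the connected sum of a blue link $J$ with its image. As a function of $J$, the invariant $F$ satisfies the ordinary Conway relation, so it is $\nabla_J(z)$. This proves uniqueness and shows that the values lie in $\Z[z]$. For a knot, this reduction uses only dichromatic pairs. The half-Conway polynomial satisfies \eqref{eq:BC} and takes the value $\nabla_J(z)$ on $J\#\overline J$ by \cite[Proposition 4.5]{BC}. Hence it agrees with our invariant. \qed

\section{Proof of Theorem \ref{thm:module}}\label{sec:module}

Let $\cR_n\subset\Sk(n,n)$ be the $\Z[z]$-span of the diagrams. Let $\cI_n\subset\Sk(n,n)$ be the ideal spanned by morphisms which factor through some $+^k$ with $k<n$.

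\begin{lemma}\label{lem:span}
The $\Z[z]$-module $\cR_n$ is finitely generated, and $\Sk(n,n)$ is spanned by $\cI_n$ and the image of $\mathcal H_n$.
\end{lemma}

\begin{proof}
Move the endpoints to the equator by a fixed isotopy, and project along meridians to the equatorial annulus. Each crossing pair gives a relation $[T_+]-[T_-]=\pm z[T_0]$, since it can be made visible in a wall diagram. By induction on the number of crossings, $\cR_n$ is spanned by marked tangles in which red passes north of blue at every crossing between them. For these we can push the red part into the ball $(\text{northern hemisphere})\times I$.

Split unknots vanish. So the ordinary skein relation in this ball reduces the red part to one tangle for each matching of its endpoints, which we may take to consist of caps, then a braid, then cups. This gives finitely many generators. Those containing a cap lie in $\cI_n$. The others lie in $\mathcal H_n+\cI_n$ by Lemma \ref{lem:generators} and \eqref{eq:W3}.
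\end{proof}

In $\Sk$ put $X_1=1$ and $X_{i+1}=\sigma_iX_i\sigma_i$. By \eqref{eq:W3} this agrees with our earlier use of $X_n$. Let $e_\nu$ be the central idempotent of the split semisimple algebra $\mathcal H_n$ belonging to $\nu$.

\begin{lemma}\label{lem:idem}
If $\nu$ is not self-conjugate, then $e_\nu=0$ in $\Sk$. If $\nu$ is not a square, then $e_\nu\in\cI_n$.
\end{lemma}

\begin{proof}
The morphisms $\capp_+x^{\pm2}\cupp_+$ are the two oriented circles around the $n$ strands. Unlinking the strands one at a time shows that they equal $\mp z\sum_iX_i^{\mp1}$, as in \cite{Mor}. On the other hand, \eqref{eq:W12} and $\sigma^{-2}=1-z\sigma^{-1}$ give
\[
\capp_+x^{-2}\cupp_+=-\capp_+x\sigma^{-2}x\,\cupp_+=-\capp_+x^2\cupp_++z\,\capp_+B\,\cupp_+.
\]
The last term is zero, so $\sum_i(X_i-X_i^{-1})=0$ in $\Sk$. This central element of $\mathcal H_n$ acts on $S^\nu$ by the sum of $q^{2c}-q^{-2c}$ over the contents of $\nu$. A partition is determined by its multiset of contents, so this scalar vanishes only if $\nu$ is self-conjugate.

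For the second statement write $X_n=x^{-1}x^2x$. The middle factor is a downward strand encircling $n-1$ upward strands. Unlinking it produces the identity and terms which factor through $+^{n-2}$. So $X_n-1\in\cI_n$. A partition which is not a square has a removable box off the diagonal, so $X_n-1$ is non-zero in the simple algebra $e_\nu\mathcal H_n$. Hence the ideal which it generates contains $e_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
Adjoin direct sums and images of idempotents to the full subcategory on the objects $+^n$. Then $+^n$ is a sum of objects $\langle\lambda\rangle$, with multiplicities $\dim S^\lambda$. By Lemma \ref{lem:idem} only self-conjugate $\lambda$ occur. The functor $M_r$ sends $\langle\lambda\rangle$ to a line if $\lambda$ has rank $r$, and to zero otherwise.

The morphisms $U$ and $A$ between $+^n$ and $+^{n+2}$ commute with $\mathcal H_n$. So they can only connect partitions $\lambda\subset\mu$ which differ by two boxes. If both are self-conjugate, these boxes are off the diagonal. By Lemma \ref{lem:generators}, there are therefore no non-zero morphisms between objects of different ranks.

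Let $Q_r=\langle(r^r)\rangle$. No smaller partition has rank $r$, so Lemma \ref{lem:span} shows that $\End(Q_r)$ consists of scalars. It is non-zero because $M_r(Q_r)\neq0$. By Lemma \ref{lem:idem} and induction on size, each $\langle\lambda\rangle$ of rank $r$ is a summand of a sum of copies of $Q_r$. Hence it is itself a sum of copies of $Q_r$, and applying $M_r$ shows that there is exactly one copy. Thus $+^n\cong\bigoplus_rQ_r^{\oplus\dim M_r(n)}$, and $\bigoplus_rM_r$ is bijective on morphism spaces.
\end{proof}

\section{The colored half-HOMFLY-PT polynomials}\label{sec:colored}

\subsection{Definition and first properties}
Let $K$ be a strongly negative amphichiral knot. Replace its red arc by $n$ parallel red copies, along a framing which is standard at the ends, and replace its blue arc by their images. Let $K^{(n)}\in\cR_n$ be the class of this marked tangle. Each arc has an even number of bounces, so the order of the arcs is irrelevant, and $\varepsilon$ is multiplicative when such tangles are stacked.

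Braids slide along the cable, so $K^{(n)}$ commutes with $\mathcal H_n$. The module $\bigoplus_rM_r(n)$ is multiplicity-free. So by Theorem \ref{thm:module}, for self-conjugate $\lambda$ there is a unique scalar with
\[
K^{(n)}e_\lambda=P^\lambda_{(K,\rho)}\,e_\lambda.
\]
A change of framing inserts full twists $X_1\cdots X_n$, which act on $S^\lambda$ by $q^{2\kappa(\lambda)}=1$. Hence $P^\lambda_{(K,\rho)}$ is an invariant.

\begin{lemma}\label{lem:integral}
If $w\in\cR_n$ commutes with $\mathcal H_n$, then its scalar on $e_\lambda$ lies in $\Z[z]$.
\end{lemma}

\begin{proof}
The scalar is integral over $\Z[z]$ by Lemma \ref{lem:span}. The automorphism $q\mapsto-q^{-1}$ has fixed field $\Q(z)$, and it acts semilinearly on $\Sk$, fixing all diagrams. It inverts the eigenvalues of the $X_i$, so it transposes partitions and fixes $e_\lambda$. The scalar thus lies in $\Q(z)$, and $\Z[z]$ is integrally closed.
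\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colored}(1)--(3)]
The values lie in $\Z[z]$ by Lemma \ref{lem:integral}. Part (1) is Theorem \ref{thm:links}. Part (3) holds because equivariant connected sum stacks tangles. For (2), draw $J\#\overline J$ as the long knot $J$ with no bounces. In the HOMFLY-PT skein, the zero-framed $n$-cable of this long knot is a central element of the Hecke algebra which acts on $S^\lambda$ by $H^\lambda_J(a,q)$. This is the skein definition of the colored polynomial; see \cite{AM}. The Conway skein is the case $a=1$.
\end{proof}

\subsection{The colored skein relation}
Fix a dichromatic pair and a wall diagram $D$ of $K$ in which the second crossing of the pair is visible, with both strands upward. Traveling from the bottom, $D$ consists of an initial part $E$, a loop $C$ based at the crossing, and a final part $F$. The first passage through the crossing is blue. So $C$ has an odd number of bounces, it begins with a source, and it joins the two lower ends of the crossing.

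Let $D_k$ be the corresponding diagram of $K_k$, and let $D_k^{(n)}$ be its blackboard cable, in which each bounce is replaced by the $n$-cable of $x$. This cable reverses both the orientation and the order of the strands on the page. So we can number the copies from left to right, facing along the orientation, consistently throughout the diagram. The $i$th arc of $D_k^{(n)}$ is $E_iC_iF_i$ for odd $k$ and $E_iC_i^{-1}F_i$ for even $k$. By \eqref{eq:reverse}, reversing a loop $C_i$ does not change $\varepsilon$. Thus $\varepsilon(D_k^{(n)})$ is independent of $k$.

\begin{proof}[Proof of Theorem \ref{thm:colored}(4)]
Since $S^2\times I$ is simply connected, two marked tangles without closed components, whose ordered red arcs have the same ends, are related by crossing changes. Their classes then agree modulo $z\cR_n$. In particular $K^{(n)}\equiv1$, so the constant term is $1$ by Lemma \ref{lem:integral}.

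Change the $n^2$ crossings of the cabled crossing one at a time. This writes $K_+^{(n)}-K_-^{(n)}$ as $z\,\varepsilon(D^{(n)}_1)\sum_{i,j}D_{ij}$, where $D_{ij}$ resolves the first passage of copy $i$ with the second passage of copy $j$. For $i=j$ this reverses $C_i$, so $\varepsilon(D^{(n)}_1)D_{ii}\equiv1$. For $i\neq j$ the two new arcs can be traversed as follows:
\[
D_{ij}\colon\ E_iC_j^{-1}E_j^{-1},\ \ F_i^{-1}C_i^{-1}F_j;\qquad
D_{ji}\colon\ E_iC_iE_j^{-1},\ \ F_i^{-1}C_jF_j.
\]
These markings have the same ends. The lists differ by reversing and exchanging two blocks of the same odd length, so the signs $\varepsilon$ are opposite and $D_{ij}+D_{ji}\equiv0$. By Lemma \ref{lem:integral},
\[
P^\lambda_{(K_+,\rho)}-P^\lambda_{(K_-,\rho)}\equiv nz\pmod{z^2}.
\]
By the light bulb trick, $a_r$ can be straightened by an isotopy in $S^2\times I$. Doing this equivariantly unknots $K$ by dichromatic crossing changes alone. Hence the coefficient of $z$ is $n\,h(K)$.
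\end{proof}

Let $\iota$ be the anti-automorphism of $\mathcal H_n$ with $\iota(\sigma_i)=-\sigma_i^{-1}$.

\begin{lemma}\label{lem:form}
We have $\iota(e_\lambda)=e_\lambda$. If $f_{ij}$ are matrix units of $e_\lambda\mathcal H_n$, then $\sum_{i,j}f_{ij}\,\iota(f_{ji})=\eta\,e_\lambda$.
\end{lemma}

\begin{proof}
For a standard tableau $v$ of shape $\lambda$, let $v^t$ be its transpose and let $\sign(v)$ be the sign of its row reading word. Define a non-degenerate form on $S^\lambda$ by $(v,v^t)=\sign(v)$, with all other pairings of tableaux zero. Transposition negates contents, so \eqref{eq:young} gives $(\sigma_iv,v')=(v,-\sigma_i^{-1}v')$. Thus $\iota$ preserves $e_\lambda\mathcal H_n$ and acts on it by $f\mapsto g^{-1}f^tg$, where $g$ is the matrix of the form. The tableaux $v$ and $v^t$ differ by $(n-r)/2$ transpositions, so $g^t=\eta g$. Hence $\sum f_{ij}g^{-1}f_{ij}g=(g^{-1})^tg=\eta$.
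\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colored}(5)]
Pushing a crossing of the cable through a cabled bounce mirrors the crossing and exchanges the heights of two bounces. By Lemma \ref{lem:sign}, an element $f\in\mathcal H_n$ placed on the cable therefore becomes $\iota(f)$ as it passes a bounce. Here we always read braids along the orientation. In particular $e_\lambda$ slides freely along the whole cable.

Let $e=e_\lambda\otimes e_\lambda\in\mathcal H_{2n}$, and let $b\in\mathcal H_{2n}$ be the cabled positive crossing, which commutes with $e$. For $w\in e\mathcal H_{2n}e$, let $\Phi(w)$ be $\varepsilon(D_1^{(n)})$ times the cabled diagram with $w$ in place of the twist region. Then
\[
\Phi(b^ke)=P^\lambda_{(K_k,\rho)}\,e_\lambda.
\]
Sliding $f'$ along the loop $C$, which has an odd number of bounces, gives $\Phi(w(f\otimes f'))=\Phi(w(f\iota(f')\otimes1))$. Let $\tau=\sum f_{ij}\otimes f_{ji}$, which acts on $S^\lambda\otimes S^\lambda$ as the flip. By Lemma \ref{lem:form}, $\Phi(w\tau)=\eta\,\Phi(w)$. The element $\tau$ commutes with $b$, so $R=\eta b\tau$ satisfies $\Phi(R^k)=P^\lambda_{(K_k,\rho)}e_\lambda$ for all $k\in\Z$.

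It remains to show that $m_\lambda(R)=0$ in $e\mathcal H_{2n}e$. For a partition $\nu$ of $2n$, write $eS^\nu=S^\lambda\otimes S^\lambda\otimes W_\nu$. Conjugation by $b$ exchanges the two copies of $\mathcal H_n$, so $b\tau$ acts on $W_\nu$ alone. Its square $b^2$ is the full twist on $2n$ strands divided by the full twists on the two halves, and so acts by $q^{2\kappa(\nu)}$. Thus $b\tau$ is diagonalizable with eigenvalues $\pm q^{\kappa(\nu)}$. Their multiplicities can be read off at $q=1$. There, by Schur--Weyl duality, they are the multiplicities of $\mathbb{S}_\nu$ in $\mathrm{Sym}^2\mathbb{S}_\lambda$ and $\Lambda^2\mathbb{S}_\lambda$, as in \cite{RJ,LZ}. Hence $m_\lambda(R)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:new}}
By Theorem \ref{thm:colored}(1) and (2), it suffices to find two ordinary knots with the same Alexander polynomial and different values of $H^{(2,2)}$ at $a=1$. For odd $k$ let $J_{2,k}$ be the $(2,k)$-cable of $J$. At $a=1$ the Rosso--Jones cabling formula \cite{RJ,LZ,MM} reads
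\[
H^\nu_{J_{2,k}}=\sum_\theta n_{\nu\theta}\,q^{k(\kappa(\theta)-4\kappa(\nu))}\,d_{\nu\theta}\,H^\theta_J.
\]
Here $\theta$ runs over the constituents of $\mathbb{S}_\nu\otimes\mathbb{S}_\nu$, and $n_{\nu\theta}$ is the multiplicity in the symmetric square minus that in the exterior square. The factor $d_{\nu\theta}$ is the limit at $a=1$ of the ratio of the unnormalized unknot values for $\theta$ and $\nu$. By the hook-content formula, each unknot value vanishes at $a=1$ to order equal to the rank. So $d_{\nu\theta}\neq0$ exactly when $\theta$ and $\nu$ have the same rank.

First take $\nu=(4,2,2)$, which has rank $2$ and $\kappa(\nu)=2$, and let $J$ be the unknot. The function $\kappa$ is strictly increasing in the dominance order. The least constituent is $(4,4,2,2,2,2)$, which has multiplicity one, rank $2$ and $\kappa=-16$. Any constituent of rank $2$ has $\theta_1\leq8$, $\theta_1+\theta_2\leq12$ and $\theta_3\leq2$. It is therefore dominated by $(8,4,2,2)$, which has $\kappa=22$. So as a function of $k$, the invariant $H^\nu$ of the torus knot $T(2,k)$ contains $q^{-24k}$ but not $q^{24k}$. By linear independence of exponentials, there is a torus knot $J$, with mirror $J'$, such that $H^\nu_J\neq H^\nu_{J'}$.

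Now apply the formula with color $(2,2)$ to $J$ and $J'$. The constituents are
\[
(4,4),\ (4,3,1),\ (4,2,2),\ (3,3,1,1),\ (3,2,2,1),\ (2,2,2,2).
\]
They have multiplicity one, rank $2$, and the distinct values $\kappa=8,4,2,-2,-4,-8$. The coefficients of $q^{2k}$ for $J$ and $J'$ differ, so $H^{(2,2)}$ distinguishes $J_{2,k}$ from $J'_{2,k}$ for some odd $k$. These two cables have the same Alexander polynomial. \qed

\subsection{Proof of Proposition \ref{prop:nogo}}
Let $J$ be a trefoil, so that $v=F(J\#\overline J)$ and $v'=F(\overline J\#J)$ are different. Given a dichromatic pair, let $\Sigma_1$ and $\Sigma_0$ be the odd and even parts of $\sum b_kF(K_k)$, so that $\Sigma_1+\Sigma_0=0$. Tie $J$ into the part of $a_r$ between the two crossings, and tie $\overline J$ into its image. This part belongs to the red arc of $K_k$ for odd $k$ and to the blue arc for even $k$. A local knot slides along its arc to a fixed point, so multiplicativity gives $v\Sigma_1+v'\Sigma_0=0$. Hence $\Sigma_1=\Sigma_0=0$.

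A relation $bF(K_+)+b'F(K_-)=F(K_0)$ would thus force $F(K_0)=0$ at every dichromatic pair. The unknot occurs as some $K_0$, so $F$ would vanish identically by multiplicativity. \qed

\end{document}
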